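\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{\bf\Large A Short Proof of Generalized Brezis--Van Schaftingen--Yung
Formulae in Ball Banach Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a ball Banach function space on $\Rn$. A theorem of Zhu, Yang, and
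Yuan expresses $\|\,|\nabla f|\,\|_X$ through the superlevel sets of the
difference quotients of $f$, by a two-sided estimate and by two limiting
identities. We give a short proof of this theorem in its whole range of
parameters. The main step bounds their functional pointwise by a geometric
series of simple maximal functions of $|\nabla f|$. These are controlled by the
Hardy--Littlewood maximal operator or, at the endpoint, by one Vitali selection.
The proof uses no dyadic systems, Muckenhoupt weights, extrapolation, or
approximation by smooth functions.
\end{abstract}

\section{Introduction}

It is classical that the Gagliardo semi-norm of order $s$ of a non-constant
function becomes infinite at $s=1$. Bourgain et al.\ \cite{BBM} recovered the
Sobolev semi-norm from it by a renormalized limit, and Brezis et al.\ \cite{BVY}
did so by passing to a weak Lebesgue quasi-norm. To describe the second
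approach, let $q\in(0,\infty)$, $\gamma\in\R\setminus\{0\}$, and
$b:=\gamma/q$. For any $\lambda\in(0,\infty)$ and $x\in\Rn$, let
\begin{equation}\label{U}
U_\lambda f(x):=\lambda\left[\int_{\{y\in\Rn:\ |f(x)-f(y)|>\lambda|x-y|^{1+b}\}}
|x-y|^{\gamma-n}\,dy\right]^{\frac1q}.
\end{equation}
Extending \cite{BVY} and the work of Nguyen \cite{Ng}, Brezis et al.\
\cite{BSVY} proved that
\begin{equation}\label{equiv}
\sup_{\lambda\in(0,\infty)}\|U_\lambda f\|_X\sim\|\,|\nabla f|\,\|_X
\end{equation}
for $X=L^q(\Rn)$, if either $q\in(1,\infty)$, or $q=1$ and
$\gamma\notin[-1,0]$. They also found the limit of $\|U_\lambda f\|_X$ as
$\lambda\to\infty$ when $\gamma>0$, and as $\lambda\to0^+$ when $\gamma<0$.

Ball Banach function spaces, due to Sawano et al.\ \cite{SHYY}, include
weighted, variable, and mixed-norm Lebesgue spaces, as well as Morrey and Orlicz
spaces. For such $X$, Dai et al.\ \cite{DLYYZ} treated $\gamma=n$, and Zhu et
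al.\ \cite[Theorem~3.29]{ZYY} obtained \eqref{equiv} and both limits for general
$\gamma$ under any one of four hypotheses. Their proof has a separate upper
estimate for each hypothesis. It involves adjacent dyadic systems, a stopping
time argument, and extrapolation from $A_1$ weights, and it reaches general $f$
by a density theorem.

Several other approaches have appeared since. Li et al.\ \cite{LYYZZ} enlarged
the range of parameters by proving a weighted Cohen--Dahmen--Daubechies--DeVore
inequality. Dai et al.\ \cite{Lift} introduced lifted maximal operators, whose
weighted theory is developed by Geng et al.\ \cite{GYYZ}. Closest to the present
article is the work of P\'erez et al.\ \cite{PSSY} on two-weight upper estimates
for $C^1$ functions, with the same exponent in $x$ and in $y$. They estimate
$|f(x)-f(y)|$ from both of its ends. This leads to four covering arguments: a
Vitali selection and a reverse Vitali selection for averages centered at $x$,
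and both again for a family of averages centered at $y$.

In this article, we prove \cite[Theorem~3.29]{ZYY} without ever leaving the
point $x$. Call a ball $B$ of radius $r_B$ \emph{$\lambda$-heavy} if the $L^t$
average of $|\nabla f|$ on $B$ exceeds $\lambda r_B^b$. Let
$T_\lambda(|\nabla f|)(x)$ be the supremum of $\lambda r_B^b$ over the
$\lambda$-heavy balls containing $x$. We show that, whenever $t\in[1,\infty)$
and $n(\frac1t-\frac1q)<1$, there is an $\varepsilon>0$ such that
\begin{equation}\label{key}
U_\lambda f(x)\lesssim\sum_{i\in\Z}2^{-\varepsilon|i|}\,
T_{2^i\lambda}(|\nabla f|)(x).
\end{equation}
The inner exponent $q$ is absorbed by the Sobolev--Poincar\'e inequality, and no
average centered at $y$ occurs. It then remains to bound $T_\lambda$ on $X$.
Away from the endpoint this is immediate, and at the endpoint one selection of
balls serves both signs of $\gamma$. The estimate behind \eqref{key} also gives
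the pointwise limit of $U_\lambda f$ for non-smooth $f$, which replaces the
density theorem.

The contribution here is \eqref{key} and the proof built on it. Several
ingredients have precedents. Control of such functionals by a supremum over
scales appears in \cite{DM}, and the choice of a radius depending on $x$ is in
the spirit of Hedberg \cite{He}. Lemma~\ref{cover} is a variant of
\cite[Theorem~2.1]{PSSY}, whose two selections it merges; see also
\cite{Lift}. The blow-up in Proposition~\ref{limit} is the classical
$L^s$-differentiability argument \cite{CZ}, and pointwise limits of this type
are studied by Wang \cite{Wa}. We use none of the results of the articles on
\eqref{equiv}.

Section~\ref{s2} contains the definitions and the classical facts that we quote.
Section~\ref{s3} states and proves the theorem. Section~\ref{s4}, which is not
needed for that proof, shows that the companion result
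\cite[Theorem~3.35]{ZYY} is a special case.

We close with our notation. Functions are real-valued and balls are open. A ball
$B$ has center $x_B$ and radius $r_B$, and $B_r:=B(\mathbf 0,r)$. We write
$h_B:=\fint_Bh:=|B|^{-1}\int_Bh$,
$$
\M h(x):=\sup_{B\ni x}\fint_B|h|,\qquad
\M_th:=[\M(|h|^t)]^{\frac1t},\qquad
\langle r\rangle:=\max\{r,r^{-1}\}.
$$
Note that $\langle rr'\rangle\le\langle r\rangle\langle r'\rangle$. The symbol
$F\lesssim G$ means $F\le CG$ with $C$ depending only on $n$ and the exponents
involved. The notation $\lambda\to\lambda_\gamma$ stands for $\lambda\to\infty$
if $\gamma>0$ and for $\lambda\to0^+$ if $\gamma<0$. Finally, with $e$ any unit
vector,
$$
\kappa(q,n):=\int_{\mathbb S^{n-1}}|e\cdot\omega|^q\,d\omega
\qquad\text{and}\qquad
c_0:=\left[\frac{\kappa(q,n)}{|\gamma|}\right]^{\frac1q}.
$$

\section{Ball Banach Function Spaces and Classical Inequalities}\label{s2}

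\begin{definition}
A Banach space $X$ of measurable functions on $\Rn$, whose norm is defined
(possibly as $\infty$) for all measurable functions, is a \emph{ball Banach
function space} if
\begin{enumerate}
\item[(i)] $\|F\|_X=0$ only if $F=0$ almost everywhere;
\item[(ii)] $|F|\le|G|$ almost everywhere implies $\|F\|_X\le\|G\|_X$;
\item[(iii)] $0\le F_k\uparrow F$ almost everywhere implies
$\|F_k\|_X\uparrow\|F\|_X$;
\item[(iv)] for any ball $B$, one has $\one_B\in X$ and
$\int_B|F|\le C_{(B)}\|F\|_X$ for any $F\in X$.
\end{enumerate}
For any $a\in(0,\infty)$, the \emph{convexification} $X^a$ and the
\emph{associate space} $X'$ are given by
$$
\|F\|_{X^a}:=\|\,|F|^a\|_X^{\frac1a}
\qquad\text{and}\qquad
\|w\|_{X'}:=\sup_{\|F\|_X\le1}\int_{\Rn}|Fw|.
$$
The norm of $X$ is \emph{absolutely continuous} if $\|F\one_{E_k}\|_X\to0$
whenever $F\in X$ and $\one_{E_k}\to0$ almost everywhere. The space
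$\dot W^{1,X}(\Rn)$ consists of the distributions $f$ with $|\nabla f|\in X$.
\end{definition}

By (iv), the gradient of any $f\in\dot W^{1,X}(\Rn)$ is locally integrable, and
hence $f\in W^{1,1}_\loc(\Rn)$. By (ii) and (iii), the Fatou lemma and the
triangle inequality for series of nonnegative functions hold in $X$. If the norm
is absolutely continuous, then so does the dominated convergence theorem.
Indeed, if $|F_k|\le G\in X$ and $F_k\to0$ almost everywhere, it suffices to
write $|F_k|\le\delta G+G\one_{\{|F_k|>\delta G\}}$ with $\delta>0$ arbitrary.

Besides the Lebesgue differentiation theorem, we quote three classical results.

\begin{lemma}
\begin{enumerate}
\item[\rm(i)] {\rm(Lorentz--Luxemburg; see \cite[Chapter~1, Theorem~2.7]{BS}
and, for the present setting, \cite[Lemma~2.6]{ZYYW})} For any ball Banach
function space $Y$ and any measurable $F$,
\begin{equation}\label{dual}
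\|F\|_Y=\sup\left\{\int_{\Rn}|F|w:\ w\ge0,\ \|w\|_{Y'}\le1\right\}.
\end{equation}
\item[\rm(ii)] {\rm(Fefferman--Stein \cite{FS})} For any $a\in(1,\infty)$ and
any measurable $F$ and $w\ge0$,
\begin{equation}\label{FS}
\int_{\Rn}(\M F)^aw\lesssim\int_{\Rn}|F|^a\M w.
\end{equation}
\item[\rm(iii)] {\rm(Sobolev--Poincar\'e \cite[Lemmas~7.12 and~7.16]{GT})} If
$1\le t\le s<\infty$ and $n(\frac1t-\frac1s)<1$, then, for any ball $B$ and any
$u\in W^{1,1}(B)$,
\begin{equation}\label{SP}
\left(\fint_B|u-u_B|^s\right)^{\frac1s}
\lesssim r_B\left(\fint_B|\nabla u|^t\right)^{\frac1t}.
\end{equation}
\end{enumerate}
\end{lemma}

\section{Generalized Brezis--Van Schaftingen--Yung Formulae}\label{s3}

The goal of this section is the following theorem.

\begin{theorem}\label{main}
Let $p\in[1,\infty)$, $q\in(0,\infty)$, and $\gamma\in\R\setminus\{0\}$. Let $X$
and $X^{1/p}$ be ball Banach function spaces, and let $\M$ be bounded on
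$(X^{1/p})'$ with operator norm $K$. Suppose that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $q\le p$ and $\M$ is bounded on $X$;
\item[\rm(b)] $\M$ is bounded on $X^{1/r}$ for some $r\in(n,\infty)$;
\item[\rm(c)] $\gamma>0$ and $n(\frac1p-\frac1q)<1$;
\item[\rm(d)] $\gamma<-1$, $n=1$, and $q\in[1,p]$.
\end{enumerate}
Then, for any $f\in\dot W^{1,X}(\Rn)$,
\begin{equation}\label{two}
c_0\|\,|\nabla f|\,\|_X\le\sup_{\lambda\in(0,\infty)}\|U_\lambda f\|_X
\le CK^{\frac1p}\|\,|\nabla f|\,\|_X.
\end{equation}
Here $C$ depends only on $n,p,q,\gamma$ and, in cases {\rm(a)} and {\rm(b)}, on
the operator norm assumed finite there and on $r$. If, in addition, $X$ has an
absolutely continuous norm, then $U_\lambda f\to c_0|\nabla f|$ in $X$ as
$\lambda\to\lambda_\gamma$, and hence
\begin{equation}\label{lim}
\lim_{\lambda\to\lambda_\gamma}\|U_\lambda f\|_X=c_0\|\,|\nabla f|\,\|_X.
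\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains all three parts of \cite[Theorem~3.29]{ZYY}. There,
absolute continuity is assumed for \eqref{two} as well, and \eqref{lim} with
$\gamma<0$ carries further restrictions on $q$ and $\gamma$. We do not treat the
endpoint range $p=1$, $n\ge2$, $\gamma/q\in[-n,-1)$ with $\M$ unbounded on $X$.
It lies outside that theorem and is addressed in \cite{LYYZZ}.
\end{remark}

\subsection{Pointwise Upper Estimate}

The space $X$ plays no role in this subsection or the next. Let $t\in[1,\infty)$
satisfy $n(\frac1t-\frac1q)<1$. Let $f\in W^{1,1}_\loc(\Rn)$, and assume that
$g:=|\nabla f|\in L^t_\loc(\Rn)$. Choose $s\in(\max\{t,q\},\infty)$ and then
$\eta\in(0,1)$ such that
$$
n\left(\frac1t-\frac1s\right)<1\qquad\text{and}\qquad\eta s<|b|(s-q),
$$
and let $\varepsilon:=\eta/(|b|+\eta)\in(0,1)$.

For any $h\in L^t_\loc(\Rn)$, let $m(h,B):=(\fint_B|h|^t)^{1/t}$, and call $B$
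\emph{$\lambda$-heavy} for $h$ if $m(h,B)>\lambda r_B^b$. With
$\sup\emptyset:=0$, define
$$
T_\lambda h:=\sup_{B\ \lambda\text{-heavy for }h}\lambda r_B^b\one_B
\qquad\text{and}\qquad
S_\lambda h:=\sum_{i\in\Z}2^{-\varepsilon|i|}T_{2^i\lambda}h.
$$
The function $T_\lambda h$ is lower semicontinuous. A ball that is
$2\lambda$-heavy for $h_1+h_2$ is $\lambda$-heavy for $h_1$ or for $h_2$. Thus,
\begin{equation}\label{Tprop}
T_\lambda h\le\M_th\qquad\text{and}\qquad
T_{2\lambda}(h_1+h_2)\le2T_\lambda h_1+2T_\lambda h_2.
\end{equation}

\begin{proposition}\label{dom}
For any Lebesgue point $x$ of $f$ and any $\lambda\in(0,\infty)$, one has
$U_\lambda f(x)\lesssim S_\lambda g(x)$.
\end{proposition}

We prove this by rescaling around $x$. Let
$$
d\nu(z):=|z|^{\gamma-n}\,dz\qquad\text{and}\qquad
E(u):=\left\{z\ne\mathbf 0:\ |u(z)|>|z|^{1+b}\right\}.
$$
For any $\rho\in(0,\infty)$, the substitution $y=x+\rho z$ in \eqref{U} gives
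\begin{equation}\label{scale}
U_\lambda f(x)=\lambda\rho^b[\nu(E(u))]^{\frac1q},
\qquad\text{where}\quad u(z):=\frac{f(x+\rho z)-f(x)}{\lambda\rho^{1+b}}.
\end{equation}
Moreover, $m(\nabla u,B_r)=m(g,B(x,\rho r))/(\lambda\rho^b)$. We need two
lemmas. The first bounds $\nu(E(u))$ when these averages grow slowly, and the
second finds a $\rho$ for which they do. Let $D_k:=B_{2^k}\setminus B_{2^{k-1}}$
for any $k\in\Z$.

\begin{lemma}\label{shell}
Let $u\in W^{1,1}_\loc(\Rn)$ have $\mathbf 0$ as a Lebesgue point, with
$u(\mathbf 0)=0$. Then, for any $r\in(0,\infty)$,
\begin{equation}\label{chain}
\left(\fint_{B_r}|u|^s\right)^{\frac1s}
\lesssim r\sum_{j=0}^\infty2^{-j}m(\nabla u,B_{2^{-j}r}).
\end{equation}
If also $m(\nabla u,B_r)\le L\langle r\rangle^\eta$ for any $r\in(0,\infty)$,
then, for any $k\in\Z$,
\begin{equation}\label{decay}
\nu(E(u)\cap D_k)\lesssim(1+L^s)2^{-\delta|k|},
\end{equation}
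where $\delta:=\min\{|\gamma|,\,|b|(s-q)-\eta s\}>0$.
\end{lemma}

\begin{proof}
By \eqref{SP}, the means of $u$ on $B_{2^{-j}r}$ and on $B_{2^{-j-1}r}$ differ
by at most a constant times $2^{-j}r\,m(\nabla u,B_{2^{-j}r})$. These means tend
to $0$, so $|u_{B_r}|$ is bounded by the right-hand side of \eqref{chain}.
Another use of \eqref{SP} gives \eqref{chain}.

If $kb\le0$, then \eqref{decay} follows from
$\nu(D_k)\sim2^{k\gamma}=2^{-|\gamma||k|}$. Let $kb>0$. Since
$\langle2^{k-j}\rangle\le2^{|k|+j}$ and $\eta<1$, \eqref{chain} gives
$\fint_{B_{2^k}}|u|^s\lesssim L^s2^{ks+\eta s|k|}$. By the Chebyshev inequality
and $\gamma=bq$,
\[
\nu(E(u)\cap D_k)\le\int_{D_k}\frac{|u(z)|^s}{|z|^{(1+b)s}}\,d\nu(z)
\lesssim L^s2^{-kb(s-q)+\eta s|k|}\le L^s2^{-\delta|k|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{radius}
If $\lambda\rho^b>S_\lambda g(x)$, then
$m(g,B(x,\rho r))\lesssim\lambda\rho^b\langle r\rangle^\eta$ for any
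$r\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $v:=m(g,B(x,\rho r))/(\lambda\rho^b)$. We may assume that $v>1$. Take
$i\in\Z$ with $2^ir^b<v\le2^{i+1}r^b$; then
$2^{|i|}\le2v\langle r\rangle^{|b|}$. The ball $B(x,\rho r)$ is
$2^i\lambda$-heavy for $g$, and hence
$$
2^i\lambda(\rho r)^b\le T_{2^i\lambda}g(x)
\le2^{\varepsilon|i|}S_\lambda g(x)\le2^{\varepsilon|i|}\lambda\rho^b.
$$
Therefore
$v\le2^{1+\varepsilon|i|}\le4v^\varepsilon\langle r\rangle^{|b|\varepsilon}$.
Since $|b|\varepsilon/(1-\varepsilon)=\eta$, this is the desired estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dom}]
Assume that $S_\lambda g(x)<\infty$ and take any $\rho$ with
$\lambda\rho^b>S_\lambda g(x)$. By Lemma~\ref{radius}, the function $u$ in
\eqref{scale} satisfies the hypotheses of Lemma~\ref{shell} with $L\lesssim1$.
Summing \eqref{decay} over $k$, we obtain
$U_\lambda f(x)\lesssim\lambda\rho^b$. Since $b\ne0$, we can let $\lambda\rho^b$
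decrease to $S_\lambda g(x)$.
\end{proof}

\subsection{Pointwise Limiting Identity}

The same two lemmas identify the limit.

\begin{proposition}\label{limit}
For almost every $x$ with $S_1g(x)<\infty$, one has
$U_\lambda f(x)\to c_0g(x)$ as $\lambda\to\lambda_\gamma$.
\end{proposition}

\begin{proof}
Let $\xi:=\nabla f(x)$. Discarding a null set, we may assume that $x$ is a
Lebesgue point of $f$ and that $m(\nabla f-\xi,B(x,R))\to0$ as $R\to0^+$. Take
$\rho:=\lambda^{-1/b}$ in \eqref{scale}, so that $\rho\to0^+$ as
$\lambda\to\lambda_\gamma$, and
$$
[U_\lambda f(x)]^q=\sum_{k\in\Z}\nu(E(u_\rho)\cap D_k),
\qquad u_\rho(z):=\frac{f(x+\rho z)-f(x)}\rho.
$$
Let $\ell(z):=\xi\cdot z$. Applying \eqref{chain} to $u_\rho-\ell$, we find that
$u_\rho\to\ell$ in $L^s_\loc(\Rn)$. The set
$\{z\ne\mathbf 0:\ |\ell(z)|=|z|^{1+b}\}$ is null, because it meets each ray
from the origin at most once. Hence
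$\nu(E(u_\rho)\cap D_k)\to\nu(E(\ell)\cap D_k)$ for each $k$.

The average $m(g,B(x,R))$ is bounded for $R\le1$. By Lemma~\ref{radius} with
$\lambda=1$ and one fixed admissible radius, it is $O(R^\eta)$ for $R\ge1$.
Thus, there is an $L$, depending on $x$, such that
$m(\nabla u_\rho,B_r)\le L\langle r\rangle^\eta$ for any $\rho\le1$ and $r>0$.
So \eqref{decay} gives a summable majorant of the above series, and
\[
[U_\lambda f(x)]^q\to\nu(E(\ell))
=\int_{\mathbb S^{n-1}}\int_{\{r>0:\ r^b<|\xi\cdot\omega|\}}r^{bq-1}\,dr\,d\omega
=\frac{\kappa(q,n)}{|\gamma|}|\xi|^q.\qedhere
\]
\end{proof}

\subsection{Boundedness of $T_\lambda$ on $X$}

Conditions (a) through (d) enter only through the next proposition.

\begin{proposition}\label{TX}
Under the assumptions of Theorem~\ref{main}, there is a $t\in[1,\infty)$ with
$n(\frac1t-\frac1q)<1$ and $X\subset L^t_\loc(\Rn)$ such that
\begin{enumerate}
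\item[\rm(i)] $\|T_\lambda h\|_X\le CK^{1/p}\|h\|_X$ for any $h\in X$ and
$\lambda\in(0,\infty)$, with $C$ as in Theorem~\ref{main};
\item[\rm(ii)] $\sup_{k\in\N}T_{\lambda_k}h\in X$ whenever $h$ is bounded with
bounded support and $\lambda_k\to\lambda_\gamma$.
\end{enumerate}
\end{proposition}

For the endpoint we need one covering lemma. If $b\notin[-n,0]$, let $d:=n+1$
when $b>0$ and $d:=-b$ when $b<-n$, and let
$\phi_B(x):=(1+|x-x_B|/r_B)^{-d}$. Since $d>n$ and
$\phi_B\lesssim\sum_{j=0}^\infty2^{-jd}\one_{B(x_B,2^jr_B)}$, we have, for any
measurable $w\ge0$,
\begin{equation}\label{bump}
\int_{\Rn}\phi_Bw\lesssim|B|\inf_B\M w.
\end{equation}

\begin{lemma}\label{cover}
Let $t=1$ and $b\notin[-n,0]$. Then, for any $h\in L^1_\loc(\Rn)$, any
measurable $w\ge0$, and any $\lambda\in(0,\infty)$,
$$
\int_{\Rn}(T_\lambda h)w\lesssim\int_{\Rn}|h|\M w.
$$
\end{lemma}

\begin{proof}
Being $\lambda$-heavy is an open condition on the center and the radius, so
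balls with rational centers and radii suffice to define $T_\lambda h$. By
monotone convergence, we may take the supremum over finitely many
$\lambda$-heavy balls. List them in order of decreasing $r_B^b$, and keep a ball
if it is disjoint from all the balls kept before it.

Each listed ball $B$ meets a kept ball $P$ with $r_B^b\le r_P^b$. For any
$x\in B$, we have $|x-x_P|\le2r_B+r_P$, and hence
$$
\phi_P(x)\ge4^{-d}\max\{1,r_B/r_P\}^{-d}\ge4^{-d}(r_B/r_P)^b.
$$
In the last step, we used $r_B\le r_P$ when $b>0$, and $r_B\ge r_P$ and $d=-b$
when $b<-n$. Thus, the supremum is at most $4^d\sum_P\lambda r_P^b\phi_P$. The
kept balls are $\lambda$-heavy and disjoint, so \eqref{bump} gives
\[
\sum_P\lambda r_P^b\int_{\Rn}\phi_Pw
\lesssim\sum_P\left(\int_P|h|\right)\inf_P\M w
\le\int_{\Rn}|h|\M w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{TX}]
Note that $K\ge1$. We distinguish two cases.

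\emph{Case 1)} (a) or (b) holds, or $p>1$. It suffices to find a $t\ge1$ with
$n(\frac1t-\frac1q)<1$ such that $\M_t$ is bounded on $X$. Indeed, this forces
$X\subset L^t_\loc(\Rn)$, and (i) and (ii) follow from $T_\lambda h\le\M_th$.
Under (b), take $t:=r$. Under (a) with $p=1$, take $t:=1$. In the remaining
situations, $p>1$ and $n(\frac1p-\frac1q)<1$, so we can take $t\in(1,p)$ close
to $p$. By \eqref{dual} for $Y:=X^{1/p}$ and by \eqref{FS}, with suprema over
$w\ge0$ such that $\|w\|_{Y'}\le1$,
$$
\|\M_th\|_X^p=\sup_w\int_{\Rn}[\M(|h|^t)]^{\frac pt}w
\lesssim\sup_w\int_{\Rn}|h|^p\M w\le K\|h\|_X^p.
$$

\emph{Case 2)} $p=1$, and (c) or (d) holds. Then $n(1-\frac1q)<1$ and
$b\notin[-n,0]$. Take $t:=1$. Assertion (i) follows from Lemma~\ref{cover} and
\eqref{dual}.

For (ii), let $|h|\le N\one_{B_N}$. Then $T_\lambda h\le N$, and any
$\lambda$-heavy ball $B$ meets $B_N$ and satisfies $\lambda r_B^b<N$. If $b>0$,
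then $\inf_k\lambda_k>0$, so these balls have uniformly bounded radii and all
$T_{\lambda_k}h$ vanish outside one ball. If $b<-n$, then
$\sup_k\lambda_k<\infty$. A heavy ball containing a point $x$ with $|x|\ge2N$
has radius at least $|x|/4$, so $T_{\lambda_k}h(x)\le\lambda_k(|x|/4)^b$ for
such $x$. In both cases, $\sup_kT_{\lambda_k}h$ is at most a multiple of
$\phi_{B_1}$. By \eqref{bump} and \eqref{dual},
$\|\phi_{B_1}\|_X\lesssim K\|\one_{B_1}\|_X<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $t$ from Proposition~\ref{TX} and let $g:=|\nabla f|$. By
Propositions~\ref{dom} and~\ref{TX}(i),
$$
\|U_\lambda f\|_X\lesssim\|S_\lambda g\|_X
\le\sum_{i\in\Z}2^{-\varepsilon|i|}\|T_{2^i\lambda}g\|_X
\lesssim CK^{\frac1p}\|g\|_X,
$$
which is the upper estimate in \eqref{two}. In particular, $S_1g<\infty$ almost
everywhere. Let $\lambda_k\to\lambda_\gamma$. By Proposition~\ref{limit},
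$U_{\lambda_k}f\to c_0g$ almost everywhere, and the Fatou lemma gives the lower
estimate in \eqref{two}.

Now assume that the norm of $X$ is absolutely continuous. For any $N\in\N$, let
$g_N:=\min\{g,N\}\one_{B_N}$. By Proposition~\ref{dom} and \eqref{Tprop}, we
have $U_{\lambda_k}f\le C_1(G_N+R_{N,k})$ with a constant $C_1$, where
\begin{align*}
G_N&:=\sum_{|i|\le N}\sup_{j\in\N}T_{2^{i-1}\lambda_j}g_N,\\
R_{N,k}&:=\sum_{|i|\le N}2^{-\varepsilon|i|}T_{2^{i-1}\lambda_k}(g-g_N)
+\sum_{|i|>N}2^{-\varepsilon|i|}T_{2^i\lambda_k}g.
\end{align*}
Consequently,
$$
|U_{\lambda_k}f-c_0g|
\le\min\left\{|U_{\lambda_k}f-c_0g|,\ C_1G_N+c_0g\right\}+C_1R_{N,k}.
$$
Since $G_N\in X$ by Proposition~\ref{TX}(ii), the minimum tends to $0$ in $X$ as
$k\to\infty$, by dominated convergence. Hence, by Proposition~\ref{TX}(i),
$$
\limsup_{k\to\infty}\|U_{\lambda_k}f-c_0g\|_X
\lesssim CK^{\frac1p}\left(\|g-g_N\|_X+2^{-\varepsilon N}\|g\|_X\right).
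$$
The right-hand side tends to $0$ as $N\to\infty$, again by dominated
convergence. This proves the convergence in $X$, and with it \eqref{lim}.
\end{proof}

\section{Application to Critical Function Spaces}\label{s4}

For spaces such as $L^{r(\cdot)}(\Rn)$ with
$\operatorname{ess\,inf}r(\cdot)=1$, \cite[Theorem~3.35]{ZYY} gives \eqref{two}
and \eqref{lim} under (a)--(d) with $p=1$, but with the boundedness of $\M$ on
$X'$ replaced by the hypothesis of the following proposition. That theorem is
therefore also contained in Theorem~\ref{main}.

\begin{proposition}
Let $\theta_m\in(0,1)$ tend to $1$, and let $X$ and $Y_m:=X^{1/\theta_m}$ be
ball Banach function spaces. If the operator norms $K_m$ of $\M$ on $Y_m'$ tend
to some $K<\infty$, then $\M$ is bounded on $X'$ with norm at most $K$.
\end{proposition}

\begin{proof}
Given finitely many balls $P_j$ and disjoint measurable sets $E_j\subset P_j$,
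let
$$
Lw:=\sum_jw_{P_j}\one_{E_j}\qquad\text{and}\qquad
L^*h:=\sum_j\frac{\one_{P_j}}{|P_j|}\int_{E_j}h.
$$
Let $h\ge0$ be bounded with bounded support. For any locally integrable
$w\ge0$, we have $\int wL^*h=\int hLw\le\int h\M w$. So \eqref{dual} gives
$\|L^*h\|_{Y_m}\le K_m\|h\|_{Y_m}$. For $F\in\{h,L^*h\}$, the functions
$F^{1/\theta_m}$ vanish outside a fixed ball and tend uniformly to $F$, and
hence $\|F\|_{Y_m}\to\|F\|_X$. Thus, $\|L^*h\|_X\le K\|h\|_X$, and
$\int hLw\le K\|h\|_X\|w\|_{X'}$. Now $\M w$ is an increasing limit of functions
of the form $Lw$, and any nonnegative element of $X$ is an increasing limit of
such $h$. The monotone convergence theorem completes the proof.
\end{proof}

\end{document}
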